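\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cb}{\mathcal{C}_b^{\infty}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title{Cubature on Wiener Space for Exit Problems\\ of Degenerate McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
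We construct a cubature on Wiener space algorithm for the first exit time and exit position of a McKean--Vlasov SDE with smooth scalar interaction. A formula of degree $l$ gives order $(l-1)/2-\eta$ for every $\eta>0$, which is essentially the order available without a boundary. The diffusion may be arbitrarily degenerate, and the boundary may be characteristic or have corners. The weak error has this order at almost every level of the barrier, and for every regular boundary if H\"ormander's condition holds at the starting point. The proof rests on a uniform bound for the time that the Brownian signature spends near a semi-algebraic set before hitting it.
\end{abstract}

\section{Introduction}

This paper is about simulating, to high order, the first exit from a domain of the solution of
\begin{equation}\label{eq:MKV}
X_t=x+\sum_{i=0}^d\int_0^t V_i\big(X_s,\EE\varphi_i(X_s)\big)\circ dB^i_s .
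\end{equation}
Here $B^0_s=s$, $(B^1,\dots,B^d)$ is a Brownian motion and $X$ takes values in $\RR^N$. These are the McKean--Vlasov SDEs with scalar interaction studied by Crisan \& McMurray \cite{CM}. They include all classical SDEs with smooth bounded coefficients. Given a barrier function $\phi$ and a horizon $T>0$, we want to sample $\tau=\inf\{t\ge0:\phi(t,X_t)\ge0\}$ together with the stopped position, and so to compute
\begin{equation}\label{eq:J}
\JJ=\EE\big[f_0(X_T)\ind_{\{\tau>T\}}+f_1(\tau,X_\tau)\ind_{\{\tau\le T\}}\big].
\end{equation}
Barrier options, passage probabilities and solutions of Cauchy--Dirichlet problems all have this form.

Without a barrier, the method of Kusuoka \cite{Kus} and Lyons \& Victoir \cite{LV} reaches any order. A cubature formula of degree $l$ and $n$ suitably graded steps give an error $O(n^{-(l-1)/2})$ for Lipschitz payoffs under the UFG condition on Lie brackets; see also \cite{CL}. Chaudru de Raynal \& Garcia Trillos \cite{CG} carried this over to uniformly elliptic McKean--Vlasov equations. Crisan \& McMurray \cite{CM} replaced ellipticity by a uniform strong H\"ormander condition, obtaining order $(l-2)/2$ when brackets are needed. These arguments use derivative bounds for the value function. Near a boundary such bounds can fail, and the value function of a degenerate exit problem need not be continuous. For path-dependent payoffs, Bayer \& Friz \cite{BF} proved that cubature converges, without a rate. Kusuoka, Ninomiya \& Ninomiya \cite{KNN} considered its application to barrier options.

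Other methods for exit problems have low order. The discretely monitored Euler scheme has weak order $1/2$, as shown by Gobet \cite{Go1} and, for hypoelliptic diffusions, by Gobet \& Menozzi \cite{GM}. Its exit time converges at the same rate in $L^1$ \cite{BGG}. Brownian bridge corrections \cite{Go2} and random walks adapted to the boundary \cite{MT} give order one. Hoel \& Ragunathan \cite{HR} reach strong orders up to $3/2$ by shortening the steps near the boundary. These results need ellipticity, or at least noise acting transversally to the boundary. That excludes even a particle with random velocity leaving a spatial domain. For the minimum of Brownian motion itself, adaptive sampling achieves every order \cite{CHH}. We know of no earlier scheme of arbitrary order for exit problems of general multidimensional diffusions, even classical and elliptic ones.

We give such a scheme, with no non-degeneracy assumption on the equation or the boundary. It is a version of Muller's walk on spheres \cite{Mu} that runs on the signature of the noise instead of the state. Over a short time, $\phi(t,X_t)$ is a polynomial in the iterated integrals of $B$, up to a negligible error. The exterior of the domain thus becomes a semi-algebraic subset $K$ of a fixed nilpotent group. Each move of the walk is as long as the distance to $K$ permits, and is made by cubature.

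The difficulty is to count the moves. Even for Brownian motion, there are domains in which the walk on spheres needs a power of the inverse tolerance \cite{BB}. Our main tool, Theorem \ref{th:occ}, shows that for semi-algebraic $K$ the relevant count is polylogarithmic. Its constant depends on the number and degrees of the defining polynomials, but not on their coefficients. The vector fields and the barrier enter only through those coefficients, which is why no degeneracy can slow the walk down.

Several ingredients are borrowed. Lifting to a free nilpotent group goes back to Rothschild \& Stein \cite{RS}. Coupling a cheap substitute with the true iterated integrals is in the spirit of Davie \cite{Da}. We compute the mean-field terms by the Taylor method of \cite{CG,CM} with the recombination of Litterer \& Lyons \cite{LL}. Cutting a hypersurface according to the direction of its normal is familiar from Kurdyka's decompositions \cite{Kur}.

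\subsection{Cubature on Wiener Space}

For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ in the letters $0,\dots,d$, the weight $\|\alpha\|$ is $k$ plus the number of zeros. We write
\[
I^\alpha_{s,t}=\int_{s<u_1<\dots<u_k<t}\circ\, dB^{\alpha_1}_{u_1}\cdots\circ dB^{\alpha_k}_{u_k},
\]
and $I^\alpha_{s,t}[\omega]$ for the same integral along a path $\omega$ of bounded variation, with $\omega^0(u)=u$.

\begin{definition}[\cite{LV}]
Paths $\omega_1,\dots,\omega_{N_{Cub}}:[0,1]\to\RR^d$, continuous and of bounded variation, and positive weights $\lambda_j$ form a cubature formula of degree $l$ if $\sum_j\lambda_jI^\alpha_{0,1}[\omega_j]=\EE I^\alpha_{0,1}$ whenever $\|\alpha\|\le l$.
\end{definition}

Such formulas exist for all $l$ and $d$ \cite{LV}. Fix $M\ge2$. In the tensor algebra on $e_0,\dots,e_d$, truncated at weight $M$, let $\mathfrak g$ be the Lie algebra generated by the $e_i$. Put $G=\exp\mathfrak g$ and denote its unit by $\mathsf e$. For $g\in G$, $g^\alpha$ is the coefficient of $e_{\alpha_1}\cdots e_{\alpha_k}$. The time coordinate $g^0$ is additive under products. The dilation $\Delta_s$ multiplies $g^\alpha$ by $s^{\|\alpha\|}$.

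We identify $G$ with $\RR^D$ through exponential coordinates. The group law is then polynomial and Lebesgue measure is the Haar measure. By Hebisch \& Sikora \cite{HS}, a Euclidean norm on $\RR^D$ can be chosen so that
\[
\rho(g)=\inf\{s>0:|\Delta_{1/s}g|<1\},\qquad \rho(g,g')=\rho(g^{-1}g')
\]
defines a left-invariant metric. We have $\rho(\Delta_sg)=s\rho(g)$ and $|g^0|\le c_G\,\rho(g)^2$. On bounded sets,
\begin{equation}\label{eq:compare}
C^{-1}|g-g'|\le\rho(g,g')\le C|g-g'|^{1/M},
\end{equation}
and the same holds for the distance between $g$ and $g'$ in the tensor algebra.

The signature $S_{s,t}\in G$ has coordinates $I^\alpha_{s,t}$, and $S_t=S_{0,t}$. This process has independent stationary increments, and $(S_{c^2t})_t$ has the law of $(\Delta_cS_t)_t$. Its generator is $\LL=U_0+\frac12\sum_{i=1}^dU_i^2$, where $U_i$ is the left-invariant vector field of $e_i$.

Our substitute for $S_1$ is the following. Let $\xi_1,\xi_2,\dots$ be independent, each equal to the signature of $\omega_j$ with probability $\lambda_j$. For $\theta,\kappa\in(0,1/2]$ put $k=\lceil4\theta^{-1}\log(1/\kappa)\rceil$, $t_j=1-(1-\theta)^j$ and
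\begin{equation}\label{eq:Gamma}
\Gamma=\big(\Delta_{\sqrt{t_1-t_0}}\,\xi_1\big)\cdots\big(\Delta_{\sqrt{t_k-t_{k-1}}}\,\xi_k\big)\exp\big((1-t_k)e_0\big).
\end{equation}
Sampling $\Gamma$ takes $k$ \emph{cubature steps}, and $\Gamma^0=1$.

\subsection{Outline \& Main Results}

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(A1)] $V_i\in\Cb(\RR^N\times\RR;\RR^N)$ and $\varphi_i\in\Cb(\RR^N;\RR)$ for $i=0,\dots,d$.
\item[(A2)] $\phi$ is a finite combination, by maxima and minima, of smooth functions $\phi_1,\dots,\phi_J$ on $\RR^{1+N}$ whose derivatives of every order $\ge1$ are bounded.
\end{itemize}
\end{assumption}

Let $m_i(t)=\EE\varphi_i(X_t)$. We will see that $m=(m_0,\dots,m_d)$ is smooth with bounded derivatives, and we extend it to negative times with the same property. The process $Z_t=(t,X_t)$ solves $dZ=\sum_iW_i(Z)\circ dB^i$, where
\[
W_0(t,y)=\big(1,V_0(y,m_0(t))\big),\qquad W_i(t,y)=\big(0,V_i(y,m_i(t))\big)\quad(i\ge1).
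\]
We write $Z^z_u$ for the solution of this equation a time $u$ after starting from $z$, and we set
\[
\tau_\ell=\inf\{t\ge0:\phi(Z_t)\ge\ell\},\qquad \Phi_t=\max_{s\le t}\phi(Z_s).
\]
For $F\in\{\id,\phi_1,\dots,\phi_J\}$, the Stratonovich--Taylor polynomial at $z=(t,y)$ is
\[
\Pi^F_z(g)=\sum_{\|\alpha\|\le M}W_{\alpha_1}\cdots W_{\alpha_k}F(z)\,g^\alpha .
\]
It involves $m$ only through $m^{(j)}(t)$, $j\le M$.

Fix a cubature formula of degree $l\ge2$ and numbers $a\ge1$, $\eta\in(0,1]$. For a small $\eps>0$ the parameters of the algorithm are
\begin{equation}\label{eq:par}
r=\eps^{\eta/30},\quad \delta=\eps^a,\quad \zeta=\delta^4,\quad M=\lceil120a/\eta\rceil,\quad \kappa=\zeta^{M+4},\quad \theta=(\eps r^9)^{2/(l-1)}.
\end{equation}
The group $G$ does not depend on $\eps$, and $r^M\le\zeta$. We first tabulate the $m^{(j)}$, $j\le M$, to within $\zeta$ (Lemma \ref{lem:m}). Let $\widehat\Pi^F_z$ be $\Pi^F_z$ with the tabulated values. Let $p_z$ be formed from the $\widehat\Pi^{\phi_j}_z$ by the maxima and minima that form $\phi$. The obstacle seen from $z=(t,y)$ is the closed set
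\[
K_z=\{g:p_z(g)\ge-\delta/2\}\cup\{g:t+g^0\ge T\}\cup\{g:\rho(g)\ge r\}.
\]

\begin{algorithm}[H]
\caption{Cubature walk}\label{alg}
\begin{algorithmic}[1]
\State Set $z=(0,x)$.
\Loop\Comment{one pass is a \emph{patch}, with \emph{anchor} $z$}
\State Set $g=\mathsf e$.
\While{$\rho(g,K_z)\ge\zeta$}\Comment{one pass is a \emph{block}}
\State Let $s$ be the largest of $\zeta,2\zeta,4\zeta,\dots$ with $s\le\rho(g,K_z)$.
\State Draw a fresh copy of $\Gamma$ and replace $g$ by $g\,\Delta_{rs}\Gamma$.
\EndWhile
\State Set $(t',y')=\widehat\Pi^{\id}_z(g)$.
\State \textbf{if} $p_z(g)\ge-3\delta/4$ \textbf{then return} $(\hat\tau,\widehat X)=(t',y')$.\label{l:exit}
\State \textbf{if} $t'\ge T-\zeta$ \textbf{then return} $(\hat\tau,\widehat X)=(T,y')$.\label{l:mat}
\State Set $z=(t',y')$.
\EndLoop
\end{algorithmic}
\end{algorithm}

The algorithm aborts, returning $(T,x)$, if a patch needs more than $r^{-3}$ blocks or if more than $r^{-5}$ patches are needed. We count as one operation an arithmetic operation or comparison of real numbers, an evaluation of a derivative of $V_i$, $\varphi_i$ or $\phi_j$, or a draw of one $\xi_j$.

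\begin{theorem}\label{th:main}
Assume (A1) and (A2). There is $\eps_0>0$ such that the following holds for $\eps\le\eps_0$.
\begin{enumerate}
\item After a deterministic precomputation of at most $\eps^{-\eta}$ operations, every run of Algorithm \ref{alg} uses at most $\eps^{-2/(l-1)-\eta}$ operations.
\item The output can be coupled with the solution of \eqref{eq:MKV} so that, with probability at least $1-\eps$, we have $|\widehat X-X_{\hat\tau}|\le\delta$ and
\begin{equation}\label{eq:sandwich}
\text{either}\quad \hat\tau<T\ \text{ and }\ \tau_{-\delta}\le\hat\tau\le\tau,\qquad\text{or}\quad \hat\tau=T<\tau .
\end{equation}
\end{enumerate}
The number $\eps_0$ depends on the $\phi_j$ only through $J$ and bounds on their derivatives of order $\ge1$.
\end{theorem}

The width $\delta=\eps^a$ can be any power of $\eps$ without affecting the exponent of the cost. To pass to weak errors, put
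\[
\widehat\JJ=\EE\big[f_0(\widehat X)\ind_{\{\hat\tau=T\}}+f_1(\hat\tau,\widehat X)\ind_{\{\hat\tau<T\}}\big],\qquad
\chi(\delta)=\PP(-\delta\le\Phi_T<0)+\int_0^T\PP(-\delta\le\Phi_t<0)\,dt .
\]
The next condition is used only in the last part of the corollary. It does not ask the noise to be transversal to the boundary.

\begin{assumption}
(A3) We have $\phi=\max_j\phi_j$ and $\phi(0,x)<0$. There is $c>0$ such that $|\nabla_y\phi_j(t,y)|\ge c$ wherever $|\phi_j(t,y)|\le c$. The Lie algebra generated by $W_0,\dots,W_d$ spans $\RR^{1+N}$ at the point $(0,x)$.
\end{assumption}

\begin{corollary}\label{cor}
Assume (A1) and (A2). Let $f_0,f_1$ be bounded and $\gamma$-H\"older, $\gamma\in(0,1]$, and take $a=3/\gamma$. Then, for $\eps\le\eps_0$,
\begin{equation}\label{eq:weak}
|\widehat\JJ-\JJ|\le C\big(\eps+\chi(\delta)^{\gamma/3}\big).
\end{equation}
If $\mathcal E_\ell(\eps)$ denotes this error for the barrier $\phi-\ell$, then:
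\begin{enumerate}
\item for Lebesgue-almost every $\ell$ there is $C_\ell$ with $\mathcal E_\ell(\eps)\le C_\ell\,\eps$;
\item $\int\mathcal E_\ell(\eps)\,q(\ell)\,d\ell\le C_q\,\eps$ for every bounded probability density $q$;
\item under (A3), $\mathcal E_0(\eps)\le C\eps$.
\end{enumerate}
\end{corollary}

\begin{remark}
\leavevmode
\begin{enumerate}
\item In these three cases, $n$ operations per sample give an error $O(n^{-(l-1)/2+\eta})$ for every $\eta>0$. Averaging $\eps^{-2}$ samples gives root mean square error $O(\eps)$ at a cost whose exponent tends to $2$ as $l\to\infty$.
\item A layer as in \eqref{eq:sandwich} is unavoidable. If there is no noise and the trajectory touches the barrier tangentially, then $\JJ$ is a discontinuous function of the data.
\item The bracket condition in (A3) concerns one point and allows brackets with the drift. It follows from the uniform strong H\"ormander condition of \cite{CM}.
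\item The particles in \eqref{eq:MKV} keep interacting after they exit. We do not treat interaction through the killed law. Our constants are very large, and the step size is found by quantifier elimination. The result concerns the attainable order, and we make no claim about practical efficiency.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} treats the mean-field terms and couples $\Gamma$ with $S_1$. Section \ref{sec:proof} proves the theorem and its corollary, and Section \ref{sec:ex} gives examples. The occupation estimate does not involve \eqref{eq:MKV} and is proved in Appendix \ref{app}.

\section{Preliminary results}\label{sec:prelim}

Constants $C$ may change from line to line and never depend on $\eps$. We will use H\"ormander's theorem \cite{Ho} in the following form. Let $Y_0,\dots,Y_d$ be smooth vector fields whose Lie algebra has full rank on an open set $O$. Then every distributional solution of $(Y_0+\frac12\sum_iY_i^2)u=0$ in $O$ is smooth. The integrable solutions form a closed subspace of $L^1(O)$, so the closed graph theorem gives
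\begin{equation}\label{eq:interior}
\|u\|_{\mathcal C^k(O')}\le C(O,O',k)\,\|u\|_{L^1(O)}\qquad\text{for compact }O'\subset O.
\end{equation}
This applies to $\LL$ and to its adjoint $-U_0+\frac12\sum_iU_i^2$, because the $e_i$ generate $\mathfrak g$.

Under (A1), equation \eqref{eq:MKV} has a unique strong solution \cite[Lemma 2.1]{CM}. Our first lemma computes its mean-field terms.

\begin{lemma}\label{lem:m}
The function $m$ is smooth on $[0,\infty)$ with bounded derivatives of all orders. Given $M$ and $\eta'>0$, a deterministic algorithm using $O(\zeta^{-\eta'})$ operations produces a piecewise polynomial $\widehat m$ of bounded degree with $|\widehat m^{(j)}-m^{(j)}|\le\zeta$ on $[0,T]$ for all $j\le M$.
\end{lemma}

\begin{proof}
Let $\mu_t$ be the law of $X_t$, and let $L_v=V_0(\cdot,v_0)+\frac12\sum_{i\ge1}V_i(\cdot,v_i)^2$ for $v\in\RR^{d+1}$. For $\psi\in\Cb(\RR^N\times\RR^{d+1})$, It\^o's formula gives, with $v=m(t)$,
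\[
\frac d{dt}\,\mu_t\big(\psi(\cdot,m(t))\big)=\mu_t\big(L_v\psi(\cdot,v)\big)+\sum_i\mu_t\big(\partial_{v_i}\psi(\cdot,v)\big)\,\mu_t(L_v\varphi_i).
\]
By induction $m^{(j)}(t)=\mathcal T_j(\mu_t)$, where $\mathcal T_j(\mu)$ is a polynomial in finitely many quantities $\mu(\psi(\cdot,\mu(\varphi)))$. This proves the first claim. It also shows that on probability measures $\mathcal T_j$ is bounded, and is Lipschitz for each norm $\|\nu\|_{-k}=\sup\{|\nu(\psi)|:\|\psi\|_{\mathcal C_b^k}\le1\}$.

Take a cubature formula of degree $l'$ and a step $h=T/n\le1$. In this proof Taylor polynomials are truncated at weight $l'$. Starting from $\widehat\mu_0=\delta_x$, obtain $\widehat\mu_{j+1}$ from $\widehat\mu_j$ in two stages.
\begin{itemize}
\item Replace each atom $y$ by the space components of $\Pi^{\id}_{(jh,y)}(\Delta_{\sqrt h}\,\xi)$, with $\xi$ ranging over the weighted signatures of the cubature paths. In doing so, use $\mathcal T_i(\widehat\mu_j)$ in place of $m^{(i)}(jh)$.
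\item In each cube of a grid of side $\sqrt h$, use Carath\'eodory's theorem to reduce to a bounded number of atoms, keeping the weights positive and all moments of degree at most $l'$ unchanged.
\end{itemize}
Put $k=l'+2$ and $E_j=\|\widehat\mu_j-\mu_{jh}\|_{-k}$, and let $\|\psi\|_{\mathcal C^k_b}\le1$. With the exact $m^{(i)}$, the first stage approximates the true transition of $\psi$ to within $Ch^{(l'+1)/2}$; this is the one-step estimate of \cite{LV}. The substitution changes each Taylor coefficient by $O(E_j)$. It therefore changes the value of $\psi$ by a linear form in $\sqrt h\,(\xi^1,\dots,\xi^d)$ plus $O(hE_j)$, and the linear form has mean zero. The second stage contributes $O(h^{(l'+1)/2})$ by Taylor's formula. The true transition operators are uniformly bounded on $\mathcal C^k_b$, so telescoping gives
\[
E_j\le C\sum_{i<j}\big(h^{(l'+1)/2}+hE_i\big),\qquad\text{whence}\qquad E_j\le Ch^{(l'-1)/2}.
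\]
On the $j$-th time interval let $\widehat m(t)=\sum_{i\le M+l'}\mathcal T_i(\widehat\mu_j)(t-jh)^i/i!$. Its first $M$ derivatives have error $O(h^{(l'-1)/2})$.

All atoms lie within $Cn\sqrt h$ of $x$, so $O(n^N)$ cubes are occupied. The total cost is $O(n^{N+2})$, including the sorting of atoms into cubes. It remains to take $n$ of order $\zeta^{-2/(l'-1)}$ with $l'$ large.
\end{proof}

The next lemma lists standard consequences of the boundedness of the $W_i$ and their derivatives. See \cite[Chapter 4]{Ku} for the first part, and \cite[Chapter 5]{KP} together with the Burkholder--Davis--Gundy inequality for the other two.

\begin{lemma}\label{lem:std}
For every $p\ge2$, uniformly in $z,z'$ and $h\le1$:
\begin{enumerate}
\item $\|\sup_{u\le T}|Z^z_u-Z^{z'}_u|\|_p\le C_p|z-z'|$, and the $\frac13$-H\"older constant $H$ of $Z$ on $[0,T]$ lies in $L^p$;
\item $\|\sup_{u\le h}|F(Z^z_u)-\Pi^F_z(S_u)|\|_p\le C_ph^{(M+1)/2}$ for $F\in\{\id,\phi_1,\dots,\phi_J\}$;
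\item $\sup_{u\le1}\rho(S_u)$ lies in $L^p$.
\end{enumerate}
\end{lemma}

The non-constant coefficients of $\Pi_z^F$ are bounded, and are locally Lipschitz functions of the $m^{(j)}(t)$, uniformly in $z$. Hence, for $\rho(g),\rho(g')\le2$,
\begin{equation}\label{eq:Pi}
|\widehat\Pi^F_z(g)-\Pi^F_z(g)|\le C\zeta,\qquad|\widehat\Pi^F_z(g)-\widehat\Pi^F_z(g')|\le C\rho(g,g').
\end{equation}

The last lemma shows that $\Gamma$ reproduces the Brownian signature. The accuracy $\kappa$ enters the cost only through its logarithm.

\begin{lemma}\label{lem:couple}
For $\theta,\kappa\in(0,1/2]$, the variable $\Gamma$ in \eqref{eq:Gamma} can be coupled with a Brownian motion on $[0,1]$ so that
\[
\PP\big(\rho(\Gamma,S_1)>\kappa\big)\le C\theta^{(l-1)/2}\log(1/\kappa)+C\kappa .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{[j]}$ be the product of the first $j$ factors in \eqref{eq:Gamma}. Take $f\in\mathcal C_c^\infty(G)$ with $|f|\le1$, and set $u(g)=\EE f(gS_{1-g^0})$ for $g^0<1$. Then $u$ is smooth, $|u|\le1$ and $\LL u=0$.

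Fix $g$ with $g^0=t_j$, and put $v(y)=u(g\,\Delta_{\sqrt{1-t_j}}\,y)$. This is a solution of $\LL v=0$ on $\{y^0<1\}$ with $|v|\le1$. The signatures of initial pieces of cubature paths, dilated by $\sqrt\theta$, lie in a fixed compact subset of $\{y^0\le1/2\}$. By \eqref{eq:interior}, each derivative of $v$ is bounded there by a constant independent of $f$, $g$, $j$ and $\theta$. Taylor's formula along the paths and the cubature property give
\[
\EE\,v(\Delta_{\sqrt\theta}\,\xi_1)=\sum_{\|\alpha\|\le l}\theta^{\|\alpha\|/2}\,\EE I^\alpha_{0,1}\;U_{\alpha_1}\cdots U_{\alpha_{|\alpha|}}v(\mathsf e)+O(\theta^{(l+1)/2}),
\]
where $|\alpha|$ is the length of $\alpha$. The expected signature is $\exp(e_0+\frac12\sum_ie_i^2)$ \cite{LV}, so the sum equals $\sum_{2i\le l}\theta^i\LL^iv(\mathsf e)/i!=v(\mathsf e)$. As $t_{j+1}-t_j=\theta(1-t_j)$, we conclude that $|\EE u(\Gamma_{[j+1]})-\EE u(\Gamma_{[j]})|\le C\theta^{(l+1)/2}$.

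Let $S'$ be an independent copy of $S_{1-t_k}$. Summing over $j$, the laws of $\Gamma_{[k]}S'$ and $S_1$ are within $Ck\theta^{(l+1)/2}$ in total variation. Take a maximal coupling, and then sample the Brownian path from its conditional law given $S_1$. On the event $\Gamma_{[k]}S'=S_1$ we have $\rho(\Gamma,S_1)\le\rho(\exp((1-t_k)e_0))+\rho(S')$. This bound has mean at most $C\sqrt{1-t_k}\le C\kappa^2$, and Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Throughout, $\eps$ is small enough in terms of the constants. A set has \emph{complexity} at most $c$ if it is a Boolean combination of at most $c$ polynomial inequalities of degree at most $c$. Since $\{\rho(g)\ge r\}=\{|\Delta_{1/r}g|^2\ge1\}$, the complexity of $K_z$ is bounded independently of $z$ and $\eps$.

\subsection{Cost}

Whether the open ball of radius $s$ about $g$ meets $K_z$ is a first-order statement of fixed form in $g$, $s$ and the coefficients defining $K_z$. By the Tarski--Seidenberg theorem it is decided in a bounded number of operations. Finding $s$ thus costs $O(\log(1/\eps))$, and a block costs $O(\theta^{-1}\log(1/\eps))$. There are at most $r^{-8}$ blocks, so a run costs at most
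\[
Cr^{-8}(\eps r^9)^{-2/(l-1)}\log(1/\eps)\le\eps^{-2/(l-1)}r^{-27}.
\]
Lemma \ref{lem:m} with $\eta'=\eta/(8a)$ bounds the precomputation. This proves part 1.

\subsection{The coupling and the exceptional events}

Let $(\Gamma_k,b^k)_{k\ge1}$ be independent copies of the coupling in Lemma \ref{lem:couple}, where $b^k$ is the Brownian motion. Use $\Gamma_k$ in the $k$-th block of the run. The scale $c_k=rs$ of that block is determined by $\Gamma_1,\dots,\Gamma_{k-1}$. Let $B$ be the concatenation of the paths $c_kb^k(\cdot/c_k^2)$, of durations $c_k^2$, continued after the last block by an independent Brownian motion.

Each $b^k$ is independent of the earlier pairs, and the number of blocks is bounded. By backward induction, the part of $B$ after the $k$-th block is a Brownian motion independent of the first $k$ pairs. Thus $B$ is a Brownian motion in the filtration that follows $B$ and reveals $\Gamma_k$ at the end of block $k$. Let $X$ be driven by $B$.

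Write $z_0=(0,x)$, and let $z_{n+1}$ be the point $(t',y')$ computed at the end of patch $n$. Its time coordinate $T_{n+1}$ is the total duration of the blocks so far, and is a stopping time. For $t\ge T_n$, let $Z^{(n)}_t$ solve the equation for $Z$ driven by $B$ and started from $z_n$ at time $T_n$. Thus $Z^{(0)}=Z$. Put $S^{(n)}_u=S_{T_n,T_n+u}$, let $\sigma_n$ be the time at which $S^{(n)}$ hits $K_{z_n}$, and set
\[
A_n=\int_0^{\sigma_n}\rho(S^{(n)}_u,K_{z_n})^{-2}\,\ind_{\{\rho(S^{(n)}_u,K_{z_n})\ge\zeta/2\}}\,du .
\]
Let $\Omega_0$ be the event that the following hold for all blocks $k$ and patches $n$ of the run. Here $S(b^k)$ is the signature process of $b^k$.
\begin{itemize}
\item[(a)] $\rho(\Gamma_k,S(b^k)_1)\le\kappa$.
\item[(b)] $\sup_{u\le1}\rho(S(b^k)_u)\le1/(4r)$.
\item[(c)] $A_n\le r^{-1/2}$.
\item[(d)] $|F(Z^{(n)}_{T_n+u})-\Pi^F_{z_n}(S^{(n)}_u)|\le r^M$ for $u\le c_Gr^2$ and $F\in\{\id,\phi_1,\dots,\phi_J\}$.
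\item[(e)] $\sup_{u\le r^4}\rho(S^{(n)}_u)<r/2$.
\item[(f)] $\sup_{T_{n+1}\le t\le T}|Z^{(n)}_t-Z^{(n+1)}_t|\le r^{-1}|Z^{(n)}_{T_{n+1}}-z_{n+1}|$.
\item[(g)] $H\le r^{-1}$.
\end{itemize}
By Lemma \ref{lem:couple}, (a) fails in some block with probability at most $Cr^{-8}(\eps r^9\log(1/\eps)+\kappa)=o(\eps)$. Each other condition fails, for a given $k$ or $n$, with probability $O(r^p)$ for every $p$. For (c) this follows from Theorem \ref{th:occ} and the strong Markov property. For the rest it follows from Lemma \ref{lem:std}, scaling and Markov's inequality. Hence $\PP(\Omega_0)\ge1-\eps$. We work on $\Omega_0$ from now on.

\subsection{One patch}

Fix a patch $n$ and drop the index, writing $z$, $K=K_z$ and $S$. Let $g_j$ be the value of $g$ after $j$ blocks and $u_j=g_j^0$ the time elapsed. If another block is executed, let $s_j$ be its value of $s$. In that case $g_j\notin K$ and
\[
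\zeta\le s_j\le\rho(g_j,K)<2s_j,\qquad \rho(g_j)<r,\qquad s_j\le2r.
\]
We show by induction that
\begin{equation}\label{eq:track}
\rho(g_j,S_{u_j})\le\zeta/4 .
\end{equation}
This is clear for $j=0$. Suppose it holds up to $j$ and that block $j+1$ is executed. For $u\in[u_j,u_{j+1}]$, (b) gives $\rho(S_{u_j},S_u)\le s_j/4$. Hence $\rho(g_j,S_u)\le s_j/2$, and
\begin{equation}\label{eq:dist}
s_j/2\le\rho(S_u,K)\le5s_j/2\qquad(u_j\le u\le u_{j+1}).
\end{equation}
In particular $S_u\notin K$, so $\rho(S_u)<r$. Put $\widehat y_i=g_i^{-1}g_{i+1}$ and $y_i=S_{u_i}^{-1}S_{u_{i+1}}$. By (a), $\rho(\widehat y_i,y_i)\le\kappa$. In the tensor algebra,
\[
g_{j+1}-S_{u_{j+1}}=\sum_{i\le j}g_i\,(\widehat y_i-y_i)\,S_{u_{i+1}}^{-1}S_{u_{j+1}} .
\]
The outer factors are bounded and there are at most $r^{-3}$ terms. By \eqref{eq:compare},
\[
\rho(g_{j+1},S_{u_{j+1}})\le C(r^{-3}\kappa)^{1/M}\le C\zeta^{1+1/M}\le\zeta/4,
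\]
which completes the induction.

By \eqref{eq:dist}, every block takes place before $\sigma_n$ and adds at least $(rs_j)^2(5s_j/2)^{-2}=4r^2/25$ to $A_n$. By (c), at most $7r^{-5/2}$ blocks are executed, so the limit of $r^{-3}$ blocks is not reached.

Let $g$ be the final value in the patch and $u=g^0=T_{n+1}-T_n$ its duration. We have $S_v\notin K$ for $v<u$, and also for $v=u$ if $u>0$. Therefore $u\le c_Gr^2$ and $T_{n+1}<T$. Combining (d), $r^M\le\zeta$, \eqref{eq:Pi} and \eqref{eq:track}, we get
\begin{gather}
|z_{n+1}-Z^{(n)}_{T_{n+1}}|+|p_z(g)-\phi(Z^{(n)}_{T_{n+1}})|\le C\zeta,\label{eq:end}\\
\phi(Z^{(n)}_t)\le-\delta/2+C\zeta\qquad(T_n\le t<T_{n+1}).\label{eq:inside}
\end{gather}

Suppose that neither line \ref{l:exit} nor line \ref{l:mat} ends the run. There is $g'\in K$ with $\rho(g,g')<\zeta$. It satisfies
\[
p_z(g')\le-3\delta/4+C\zeta<-\delta/2,\qquad T_n+(g')^0\le T-\zeta+c_G\zeta^2<T.
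\]
So $g'$ belongs to the third part of $K$, that is, $\rho(g')\ge r$. It follows that $\rho(S_u)\ge r-2\zeta\ge r/2$, and (e) gives $u>r^4$.

\subsection{Conclusion}

Every patch except the last lasts longer than $r^4$. So there are at most $Tr^{-4}+1$ patches, and the algorithm does not abort. By (f) and \eqref{eq:end}, for every $n$,
\[
\sup_{T_n\le t\le T}|Z_t-Z^{(n)}_t|\le Cr^{-6}\zeta\le\delta^2 .
\]
Let $(t',y')$ and $g$ be the values at the end of the last patch, and $z$ its anchor. Since $\phi$ is Lipschitz, \eqref{eq:end} and \eqref{eq:inside} give
\[
\phi(Z_t)<0\ \ (t<t'),\qquad|y'-X_{t'}|+|p_z(g)-\phi(Z_{t'})|\le C\delta^2 .
\]
If the run ends at line \ref{l:exit}, then $\hat\tau=t'<T$ and $\phi(Z_{t'})\ge-\delta$. Hence $\tau_{-\delta}\le\hat\tau\le\tau$.

If it ends at line \ref{l:mat}, then $\phi(Z_{t'})\le-\delta/2$ and $T-t'\le\zeta$. By (g), $Z$ moves by at most $r^{-1}\zeta^{1/3}=o(\delta)$ during $[t',T]$. Hence $\tau>T$.

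In both cases $|\widehat X-X_{\hat\tau}|\le\delta$. The values of the $\phi_j$ entered no constant, so the last assertion of the theorem holds as well. \qed

\subsection{Proof of Corollary \ref{cor}}

The exceptional event in Theorem \ref{th:main} contributes $O(\eps)$ to the error. Off it, if $\hat\tau=T$, the two payoffs differ by at most $C\delta^\gamma$. If $\hat\tau<T<\tau$, then $-\delta\le\Phi_T<0$, which has probability at most $\chi(\delta)$. In the remaining case $\hat\tau\le\tau\le T$, and $\tau-\hat\tau$ is at most $R=\tau\wedge T-\tau_{-\delta}\wedge T$. The payoffs then differ by at most $C(\delta+HR^{1/3})^\gamma$. Moreover
\[
\EE R=\int_0^T\PP(-\delta\le\Phi_t<0)\,dt\le\chi(\delta).
\]
H\"older's inequality and $\chi\le1+T$ give \eqref{eq:weak}. The constant does not change when $\phi$ is replaced by $\phi-\ell$.

For the barrier $\phi-\ell$, the function $\chi$ is $\chi_\ell(\delta)=\nu([\ell-\delta,\ell))$, where $\nu=\mathrm{Law}(\Phi_T)+\int_0^T\mathrm{Law}(\Phi_t)\,dt$ is a finite measure. Its Hardy--Littlewood maximal function is finite almost everywhere. Since $\delta^{\gamma/3}=\eps$, this gives part 1. Part 2 follows from $\int\chi_\ell(\delta)\,d\ell=(1+T)\delta$ and Jensen's inequality. Part 3 follows from the next lemma. \qed

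\begin{lemma}
Under (A1)--(A3), $\PP(-2\delta<\Phi_t\le0)\le C\delta$ for all $t\in(0,T]$ and all small $\delta$.
\end{lemma}

\begin{proof}
For $-1\le s<t$, let $\Phi^{s,y}$ be the maximum of $\phi$ over $[s,t]$ along the solution started from $(s,y)$. Put $w(s,y)=\PP(-2\delta<\Phi^{s,y}\le0)$, and $w(s,y)=0$ for $s\ge t$. We first bound $w$ on average, and then at $(0,x)$.

\emph{Averaging over the starting point.} Fix $s$. Let $A\ge1$ bound the first two derivatives in $y$ of the stochastic flow $X^{s,y}_u$, and its inverse Jacobian, for $u\in[s,T]$ and $|y-x|\le2$. All moments of $A$ are bounded uniformly in $s$ \cite[Chapter 4]{Ku}. Fix a realisation of the flow, and let
\[
Y=\{y:|y-x|\le1,\ -2\delta<\Phi^{s,y}\le0\}.
\]
If $y\in Y$, there are $u$ and $j$ such that $\psi=\phi_j(u,X^{s,\cdot}_u)$ satisfies $-2\delta<\psi(y)\le0$. By (A3), $|\nabla\psi(y)|\ge c/A$, while $|\nabla^2\psi|\le CA^2$. So for one of the $2N$ signed coordinate vectors $v$,
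\begin{equation}\label{eq:push}
\Phi^{s,y+\lambda v}\ge\psi(y+\lambda v)>0\qquad\text{for all }\lambda\in[\lambda_0,\lambda_1],
\end{equation}
where $\lambda_0=C_1A\delta$ and $\lambda_1=c_1A^{-3}\le1$.

Let $Y_v$ be the set of $y\in Y$ with $\Phi^{s,y+\lambda v}>0$ for all $\lambda\in[\lambda_0,\lambda_1]$. By \eqref{eq:push} these sets cover $Y$. Two points of $Y_v$ on a line parallel to $v$ cannot be at a distance in $[\lambda_0,\lambda_1]$. Each segment of length $\lambda_1$ on such a line therefore meets $Y_v$ in measure at most $\lambda_0$. Hence $Y$ has volume at most $C\lambda_0/\lambda_1\le CA^4\delta$, and
\[
\int_{|y-x|\le1}w(s,y)\,dy\le C\delta .
\]

\emph{The value at $(0,x)$.} Choose a neighbourhood $O\subset(-1,T)\times\{|y-x|<1\}$ of $(0,x)$ on which the bracket condition holds and $\phi$ is bounded above by a negative constant. Choose non-negative $\psi_1,\psi_2\in\Cb(\RR^{1+N})$ that are positive exactly on the open sets $\{s<t,\ \phi>0\}$ and $\{s<t,\ \phi>-2\delta\}$ respectively. For small $\delta$ both vanish on $O$. The function
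\[
w_\lambda(z)=\EE\Big[e^{-\lambda\int_0^{T+1}\psi_1(Z^z_u)\,du}-e^{-\lambda\int_0^{T+1}\psi_2(Z^z_u)\,du}\Big]
\]
is smooth and bounded by $1$. By the Feynman--Kac formula, $(W_0+\frac12\sum_iW_i^2)w_\lambda=0$ on $O$. So \eqref{eq:interior} gives $|w_\lambda(0,x)|\le C\|w_\lambda\|_{L^1(O)}$, with $C$ independent of $\lambda$, $t$ and $\delta$. As $\lambda\to\infty$, $w_\lambda\to w$ pointwise on $O$. By dominated convergence, $w(0,x)\le C\|w\|_{L^1(O)}\le C\delta$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1: a characteristic boundary}

Consider a kinetic equation with position $Q$ and momentum $P$ in $\RR^d$,
\[
dQ_t=\frac{P_t}{\sqrt{1+|P_t|^2}}\,dt,\qquad dP_t=F\big(Q_t,P_t,\EE\varphi(Q_t,P_t)\big)\,dt+dB_t,
\]
with $F,\varphi\in\Cb$. Let $\tau$ be the exit time of $Q$ from a smooth bounded domain or a convex polytope that contains $Q_0$ in its interior. The noise is tangent to the boundary at every point, so the results for non-characteristic boundaries do not apply. The condition of \cite{CM} also fails, since the diffusion fields commute.

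The map $P\mapsto P/\sqrt{1+|P|^2}$ has an invertible Jacobian. Hence $W_0$, the $W_i$ and the $[W_i,W_0]$ span $\RR^{1+2d}$, and (A3) holds. Corollary \ref{cor} gives order $(l-1)/2-\eta$, for instance $2-\eta$ with a formula of degree five.

\subsection{Example 2: the step rule}

A simpler rule would choose steps over which $\phi$ changes by at most a fixed fraction of its value. To see why we do not use it, take $N=d=1$, $X=B$ and $\phi(t,y)=-2\delta-\sin^2y$. The barrier is never reached, but the simpler rule forces steps of size $O(\delta+\sin^2B_t)$, and
\[
\EE\int_0^1\frac{dt}{\delta+\sin^2B_t}\asymp\delta^{-1/2}.
\]
No choice of $l$ could then give arbitrary order. Algorithm \ref{alg} measures the distance to the obstacle itself, and here $p_z$ stays below $-\delta/2$ throughout each patch. Raising the barrier function to $\delta-\sin^2y$ creates a thin slab, and the diffusion is stopped when it first tries to cross. The appendix shows that, outside a set of small volume, being close to a semi-algebraic set always brings a fixed chance of crossing it.

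\appendix

\section{Occupation estimates near semi-algebraic sets}\label{app}

This appendix concerns only the process $S$ on the group $G\cong\RR^D$. Constants depend on $d$, $M$ and the complexity bound $c$, and on nothing else.

\begin{theorem}\label{th:occ}
Let $K\subset G$ be closed, of complexity at most $c$, and contain $\{\rho\ge1\}$. For $g\in G$ let $\sigma=\inf\{t\ge0:gS_t\in K\}$ and $\rho_t=\rho(gS_t,K)$. Then, for $0<s\le1/2$ and every integer $k\ge1$,
\begin{gather}
\EE\int_0^\sigma\ind_{\{\rho_t\le s\}}\,dt\le Cs^2\log(1/s),\label{eq:occ}\\
\PP\Big(\int_0^\sigma\rho_t^{-2}\,\ind_{\{\rho_t\ge s\}}\,dt>Ck\log^2(1/s)\Big)\le2^{-k}.\label{eq:tail}
\end{gather}
\end{theorem}

The logarithm in \eqref{eq:occ} is needed. For $d\ge2$, let $K$ be the union of $\{g^1=g^2=0\}$ and $\{\rho\ge1\}$, and start at distance $s$ from $\mathsf e$, off the first set. One then sees the logarithmic Green function of planar Brownian motion.

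\subsection{Semi-algebraic sets}

We use the following facts. The first two are in \cite[Chapters 2 and 9]{BCR} and the third is in \cite[Chapter 5]{YC}. All bounds depend only on the complexities of the given sets.
\begin{itemize}
\item[(S1)] A set defined from semi-algebraic sets by a first-order formula of fixed form is semi-algebraic of bounded complexity. For non-empty semi-algebraic $A$ we have $\dim\bar A=\dim A$ and $\dim(\bar A\setminus A)<\dim A$. If $A\subset\RR^D$ has empty interior, then $\dim A<D$.
\item[(S2)] A semi-algebraic set can be partitioned into boundedly many \emph{cells}, compatibly with any given finite family of semi-algebraic subsets. The cells are smooth embedded submanifolds and are semi-algebraic of bounded complexity.
\item[(S3)] If $\dim A\le j$, the part of $A$ in a fixed bounded set is covered by $Ch^{-j}$ Euclidean balls of radius $h\le1$. Consequently the Euclidean $h$-neighbourhood of $A$ meets the unit ball in volume at most $Ch^{D-j}$.
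\end{itemize}

We also need the separation property of hypersurfaces \cite{Sa}. Let $O\subset\RR^D$ be open and convex, and let $\Sigma_0$ be a smooth hypersurface that is closed in $O$. Every loop in $O$ transversal to $\Sigma_0$ meets it an even number of times. Thus $O\setminus\Sigma_0$ is the disjoint union of two open sets $O_\pm$, and $\Sigma_0$ has a continuous unit normal $\nu$ pointing from $O_-$ to $O_+$. It follows that
\begin{equation}\label{eq:side}
z\in\Sigma_0,\quad z'\in O,\quad\pm\langle\nu(w),z'-z\rangle>0\ \text{ for all }w\in\Sigma_0\quad\Longrightarrow\quad z'\in O_\pm .
\end{equation}
Indeed, the segment from $z$ to $z'$ starts into $O_\pm$, and it can cross $\Sigma_0$ only towards $O_\pm$.

\subsection{Points near a semi-algebraic set}

For a closed set $K$ and $c_0>0$, define
\[
\mathcal G_s(K)=\big\{g:\PP(gS_t\in K\text{ for some }t\le s^2)\ge c_0\big\},\qquad
\mathcal N_s(K)=\{g:\rho(g,K)\le s\}\setminus\mathcal G_s(K).
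\]
The hitting probability is upper semicontinuous in $g$, so these are Borel sets. The $s$-neighbourhood of a hypersurface typically has volume of order $s$. The next lemma says that the part of it from which $K$ is hard to hit is smaller by another factor $s$.

\begin{lemma}\label{lem:dich}
There is $c_0>0$ such that, for every closed $K$ of complexity at most $c$ and every $s\in(0,1]$, the set $\mathcal N_s(K)\cap\{\rho\le1\}$ has volume at most $Cs^2$.
\end{lemma}

\begin{proof}
We may assume that $s$ is smaller than any given constant.

\emph{Step 1: constants.} If $\rho(y)\le h\le1$, the coordinates of $y$ of weight one are $O(h)$ and the others are $O(h^2)$. The group law is polynomial, so there is $C_0\ge1$ such that, for $\rho(g)\le1$,
\begin{equation}\label{eq:lin}
\Big|gy-g-\sum_{j=1}^dy^jU_j(g)\Big|\le C_0h^2,\qquad|y^j|\le C_0h\quad(1\le j\le d).
\end{equation}
Put $a_1=C_0+d(C_0+1)+1$. Choose $a_2\ge1$ so large that the events
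\[
\mathcal B^{i,\pm}=\Big\{\pm B^i_{s^2}\ge a_1s,\quad|B^j_{s^2}|\le s\ \ (1\le j\le d,\ j\ne i),\quad\sup_{t\le s^2}\rho(S_t)\le a_2s\Big\},\qquad1\le i\le d,
\]
have positive probability. By scaling, these probabilities do not depend on $s$. Let $c_0$ be their minimum.

Choose $a_3$ so that $|gy-g|<a_3s$ whenever $\rho(g)\le1$ and $\rho(y)\le a_2s$. Let $O_g$ be the open Euclidean ball of radius $a_3s$ about $g$. The $U_j$ are Lipschitz on bounded sets, so by \eqref{eq:lin} there is $a_4>0$ such that
\begin{equation}\label{eq:lin2}
\Big|gy'-gy-\sum_{j=1}^d\big((y')^j-y^j\big)U_j(w)\Big|\le a_4s^2
\end{equation}
whenever $\rho(g)\le1$, $\rho(y),\rho(y')\le a_2s$ and $w\in O_g$.

\emph{Step 2: labelling the boundary.} The set $\Sigma=\partial K\subset K$ is closed and has dimension at most $D-1$. Partition it into cells. At a point $w$ of a cell of dimension $D-1$, let $\pm\nu(w)$ be the unit normals, with coordinates $\nu_1,\dots,\nu_D$. The \emph{label} of $w$ consists of:
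\begin{itemize}
\item the least $b\in\{1,\dots,D\}$ that maximises $|\nu_b(w)|$;
\item the least $i\in\{1,\dots,d\}$ that maximises $|\langle\nu(w),U_i(w)\rangle|$;
\item the word \emph{steep} if the latter maximum is at least $2a_4s$, and \emph{flat} otherwise.
\end{itemize}
By (S1), the points with a given label form a semi-algebraic set whose complexity is bounded independently of $s$. By (S2) we can refine the partition so that the label is constant on each cell of dimension $D-1$.

Let $\Sigma'$ be the union of the closures of the cells of dimension at most $D-2$, and of the sets $\bar A\setminus A$ for the cells $A$ of dimension $D-1$. It has bounded complexity and dimension at most $D-2$. A point of $\Sigma\setminus\Sigma'$ lies in the closure of only one cell. So near such a point, $\Sigma$ is a smooth hypersurface with constant label.

By (S3), the points $g$ of the unit ball for which $O_g$ meets $\Sigma'$ have volume $O(s^2)$. It therefore suffices to consider $g\in\mathcal N_s(K)$ with $\rho(g)\le1$ and $O_g\cap\Sigma'=\emptyset$.

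Such a $g$ is not in $K$, but $gy_0\in K$ for some $y_0$ with $\rho(y_0)\le s$. The curve $g\,\Delta_\lambda y_0$, $0\le\lambda\le1$, meets $\Sigma$ at a point $z=gy$ with $\rho(y)\le s$. Let $\Sigma_0$ be the connected component of $\Sigma\cap O_g$ that contains $z$. It is a smooth hypersurface, closed in $O_g$, and its label $(b,i,\cdot)$ is constant. We use the notation of \eqref{eq:side} with $O=O_g$.

\emph{Step 3: the label cannot be steep.} Suppose it is. Then $\langle\nu,U_i\rangle$ does not vanish on the connected set $\Sigma_0$. After exchanging $O_\pm$ if necessary,
\[
\langle\nu,U_i\rangle\ge2a_4s,\qquad|\langle\nu,U_j\rangle|\le\langle\nu,U_i\rangle\quad(1\le j\le d)\qquad\text{on }\Sigma_0 .
\]
Put $\beta_j=B^j_{s^2}-y^j$. On $\mathcal B^{i,\pm}$, the choice of $a_1$ gives $\pm\beta_i-\sum_{j\ne i}|\beta_j|\ge s$. Apply \eqref{eq:lin2} with $y'=S_{s^2}$. For every $w\in\Sigma_0$,
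\[
\pm\langle\nu(w),gS_{s^2}-z\rangle\ge2a_4s^2-a_4s^2>0 .
\]
By \eqref{eq:side}, $gS_{s^2}\in O_\pm$ on $\mathcal B^{i,\pm}$. On both events the path $gS_t$, $t\le s^2$, stays in $O_g$. Its starting point lies in one of $O_+$ and $O_-$. So on one of the two events it passes from one side to the other, and meets $\Sigma_0\subset K$. This gives $g\in\mathcal G_s(K)$, a contradiction.

\emph{Step 4: flat labels.} Now $|\langle\nu,U_j\rangle|<2a_4s$ on $\Sigma_0$ for all $1\le j\le d$. By \eqref{eq:lin2} with $y'=\mathsf e$,
\[
|\langle\nu(w),g-z\rangle|\le a_5s^2\qquad(w\in\Sigma_0),\qquad a_5=(2dC_0+1)a_4 .
\]
Also $|\nu_b|\ge D^{-1/2}$ on $\Sigma_0$, and we may assume $\nu_b>0$ there. Let $v$ be the $b$-th coordinate vector. For small $s$ the two points $g\pm2\sqrt D\,a_5s^2v$ lie in $O_g$, and by \eqref{eq:side} they lie in $O_\pm$ respectively. The segment between them meets $\Sigma_0$. Hence $g$ is within Euclidean distance $2\sqrt D\,a_5s^2$ of $\Sigma$. By (S3) with $j=D-1$, such points have volume $O(s^2)$.
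\end{proof}

\subsection{Proof of Theorem \ref{th:occ}}

We may assume $g\notin K$. We bound separately the time spent in $\mathcal G_s(K)$ and in $\mathcal N_s(K)$. By the Markov property,
\[
c_0\,\PP\big(t<\sigma,\ gS_t\in\mathcal G_s(K)\big)\le\PP(t<\sigma\le t+s^2).
\]
Integrating over $t\ge0$ shows that the expected time spent in $\mathcal G_s(K)$ before $\sigma$ is at most $s^2/c_0$.

For $\mathcal N_s(K)$ we use the Green measure $\mathbb G(A)=\EE\int_0^\infty\ind_A(S_t)\,dt$. It is finite on bounded sets because $S^0_t=t$, and it satisfies $\mathbb G(\Delta_RA)=R^2\mathbb G(A)$. By Dynkin's formula, $\int\LL\psi\,d\mathbb G=0$ for all $\psi\in\mathcal C_c^\infty(G\setminus\{\mathsf e\})$. By H\"ormander's theorem, $\mathbb G$ has a smooth density away from $\mathsf e$. In particular the density is bounded on $\{1/2\le\rho\le1\}$.

Left invariance and scaling give
\[
\Delta_{1/R}\big(g^{-1}\mathcal N_s(K)\big)=\mathcal N_{s/R}\big(\Delta_{1/R}(g^{-1}K)\big),
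\]
and $\Delta_{1/R}(g^{-1}K)$ has complexity at most $Mc$. So for $R\ge s$, Lemma \ref{lem:dich} yields
\[
\mathbb G\big(g^{-1}\mathcal N_s(K)\cap\{R/2<\rho\le R\}\big)\le CR^2(s/R)^2=Cs^2 .
\]
Before $\sigma$, both $g$ and $gS_t$ lie in $\{\rho<1\}$, so $\rho(S_t)<2$. Sum the last bound over the $O(\log(1/s))$ values $R=2^js\le4$, $j\ge1$, and add $\mathbb G(\rho\le s)=Cs^2$. This proves \eqref{eq:occ}.

Let $A$ be the integral in \eqref{eq:tail}. Split the range of $\rho_t$ into dyadic intervals. By \eqref{eq:occ}, each interval below $1/2$ contributes at most $C\log(1/s)$ to $\EE A$. The remaining values contribute a constant, because $\sigma\le4c_G$. Therefore $\EE A\le C_1\log^2(1/s)$ for every starting point $g$. By Markov's inequality, $A$ exceeds $2C_1\log^2(1/s)$ with probability at most $1/2$. The integral is a continuous additive functional of the killed process. Applying the strong Markov property at the times when it reaches successive multiples of $2C_1\log^2(1/s)$ gives \eqref{eq:tail}. \qed

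\end{document}
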